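\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{alg}[theo]{Algorithm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Perfect one-factorisations of complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $k\ge3$ and all sufficiently large multiples $n$ of $k$, the $k$-subsets of an $n$-set can be partitioned into perfect matchings so that any $k$ of the matchings together form a Hamilton Berge cycle. This is a hypergraph version of Kotzig's perfect 1-factorisation conjecture, and answers a question of Davies, Maenhaut and Mitchell for all large $n$.
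\end{abstract}

\section{Introduction}

A \emph{1-factor} of a hypergraph is a set of edges that partitions the vertex set, and a \emph{1-factorisation} is a partition of the edge set into 1-factors. A 1-factorisation of a graph is \emph{perfect} if the union of any two of its 1-factors is a Hamilton cycle. In 1963, Kotzig \cite{Ko} conjectured that every complete graph of even order $n\ge4$ has a perfect 1-factorisation.

Let $K_n^k$ be the hypergraph of all $k$-subsets of an $n$-set. Baranyai \cite{Ba} proved that $K_n^k$ has a 1-factorisation whenever $k$ divides $n$. Davies, Maenhaut and Mitchell \cite{DMM} extended the notion of perfection to this setting in several ways, and asked for which $k$ and $n$ such factorisations exist. Two of their definitions involve Hamilton cycles. They showed that the one based on Hamilton $\ell$-cycles cannot be satisfied for $k\ge3$. Here we show that the other, based on Berge cycles, can be satisfied for every $k\ge3$ once $n$ is large.

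\subsection{Results}

\begin{defn}
A \emph{Hamilton Berge cycle} in an $n$-vertex hypergraph is a cyclic sequence $v_1,e_1,\dots,v_n,e_n$ of distinct vertices and distinct edges with $v_i,v_{i+1}\in e_i$ for all $i$ modulo $n$. A 1-factorisation of $K_n^k$ is \emph{Hamilton--Berge} if the union of any $k$ of its 1-factors has a Hamilton Berge cycle.
\end{defn}

A union of $k$ factors has exactly $n$ edges, so the cycle must use all of them. For $k=2$ we recover the definition of a perfect 1-factorisation. Our main theorem is the following.

\begin{theo}\label{main}
For every $k\ge3$ there is $n_0$ such that $K_n^k$ has a Hamilton--Berge 1-factorisation whenever $n\ge n_0$ and $k$ divides $n$.
\end{theo}

Given $k$ factors, their \emph{incidence graph} is the $k$-regular bipartite graph that joins each vertex to the $k$ edges containing it. We refer to the vertices of this graph as \emph{nodes}. Its Hamilton cycles are exactly the Hamilton Berge cycles of the union. Thus Theorem \ref{main} asks for about $n^{k(k-1)}$ sparse graphs to be Hamiltonian simultaneously. The main ingredient is a result for random factors, showing that non-Hamiltonicity is extremely unlikely unless it has a local cause.

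\begin{defn}
A set $H$ of nodes in a graph is \emph{coverable} if there is a set of edges, each meeting $H$, that has degree exactly $2$ at every node of $H$ and contains no cycle lying within $H$.
\end{defn}

\begin{theo}\label{robust}
For every $k\ge3$ there is $\delta>0$ such that the following holds for all large multiples $n$ of $k$. Let $B$ be the incidence graph of $k$ independent uniformly random 1-factors of $K_n^k$. Then with probability at least $1-\exp(-n^\delta)$, either $B$ is Hamiltonian or some set of at most $n^{1/20}$ nodes is not coverable.
\end{theo}

\subsection{Previous work}

For graphs, perfect 1-factorisations are known when $n-1$ or $n/2$ is prime \cite{Ko,An}, and for some sporadic orders. Cheng and Sgueglia \cite{CS} recently constructed 1-factorisations of $K_n$ in which $(1-o(1))n$ of the factors are pairwise perfect.

For hypergraphs, it is shown in \cite{DMM} that every 1-factorisation of $K^k_{2k}$ is Hamilton--Berge. For $k=3$ there is an algebraic family of 1-factorisations, due to Chen and Lu \cite{CL}, whose members of orders $6$, $9$, $12$, $33$ and $129$ have been verified to be Hamilton--Berge \cite{DMM,MMP}. Maenhaut, Mitchell and Pusk\'as \cite{MMP} found infinitely many members in which any two factors have connected union, and conjectured that these are Hamilton--Berge. To our knowledge, there was no fixed $k\ge3$ for which Hamilton--Berge 1-factorisations were known for infinitely many $n$. The different problem of partitioning $K_n^k$ into Hamilton Berge cycles was solved for large $n$ by K\"uhn and Osthus \cite{KO}.

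Robinson and Wormald \cite{RW0,RW} proved that random cubic bipartite graphs and random regular graphs are asymptotically almost surely Hamiltonian. Their method is based on second moments, and does not give the very small failure probability needed in Theorem \ref{robust}.

\subsection{Proof strategy}

Baranyai's theorem can be proved by inserting the vertices one at a time, solving a bipartite matching problem at each step (see \cite{BS}). We choose these matchings at random. As long as the matching problems have a spectral gap, any $k$ factors evolve almost independently. Conversely, this near-independence preserves the spectral gap. Thus we keep control until only $n^\eta$ vertices remain, for some small $\eta>0$. The failure probability in Theorem \ref{robust} is small enough for a union bound over all ways of inserting the remaining vertices.

To prove Theorem \ref{robust}, we use Schrijver's permanent bound \cite{Sch} to pass to a model with a planted 2-factor. We then remove the short cycles of this 2-factor and merge the long ones. This two-phase plan is familiar from the work of Cooper and Frieze \cite{CF}, and permanent bounds have often been used to find 2-factors with few cycles (see e.g.\ \cite{Kr}). To obtain a superpolynomially small error, we first collect all local coincidences into one small set, which we treat using coverability.

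It remains to exclude small sets that are not coverable. Using P\'osa rotations \cite{Po}, we show that a minimal such set spans at least $k(k-1)$ more edges than nodes. This is exactly the threshold at which the expected number of occurrences becomes bounded. We destroy the few that do occur by removing and reinserting a bounded number of vertices.

\subsection{Organisation}

Section \ref{sec:prelim} collects our tools. We analyse the random process in Section \ref{sec:process} and prove Theorem \ref{robust} in Section \ref{sec:ham}. Section \ref{sec:cover} concerns sets that are not coverable. In Section \ref{sec:conclude} we carry out the final repair and deduce Theorem \ref{main}.

\subsection{Notation and terminology}

Throughout, $k\ge3$ is fixed, $n=km$ is sufficiently large, and $N=\binom{n-1}{k-1}$. We write $[n]=\{1,\dots,n\}$, and $a=b\pm c$ for $|a-b|\le c$. The norm of a matrix is its operator norm, and $\Pi$ denotes the $N\times N$ matrix with all entries $1/N$. The \emph{excess} of a graph is its number of edges minus its number of nodes. The excess of a connected graph is at least that of any nonempty subgraph.

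We use a constant $\eta=\eta(k)\in(0,1/20]$, to be chosen in Section \ref{sec:conclude}, and put
\[ L=\lfloor n^\eta\rfloor,\qquad h=\lceil 4k/\eta\rceil,\qquad \lambda=L^{-1/(10h)}. \]
Implicit constants may depend on $k$ and $\eta$. We omit rounding where it is unimportant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Three known results}

\begin{lemma}[Schrijver \cite{Sch}]\label{schrijver}
A $k$-regular bipartite graph with $2n$ nodes has at least $\big((k-1)^{k-1}/k^{k-2}\big)^n$ perfect matchings.
\end{lemma}

The next result was established with computer assistance, and is needed only for $k=3$. Part (i) is Theorem 1.1 of \cite{BGM}. Part (ii) is reported there, for up to $32$ nodes, in the proof of Lemma 2.2. Recall that a cubic graph is 3-connected if and only if it is 3-edge-connected.

\begin{lemma}[Brinkmann, Goedgebeur and McKay \cite{BGM}]\label{bgm}
Let $G$ be a 3-connected cubic bipartite graph.
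\begin{enumerate}
\item If $G$ has at most $48$ nodes then it is Hamiltonian.
\item If $G$ has $12$ nodes then each of its edges lies in a Hamilton cycle.
\end{enumerate}
\end{lemma}

\begin{lemma}[Tropp \cite{Tr}]\label{tropp}
Let $X_i$ be independent positive semidefinite $N\times N$ random matrices with $\|X_i\|\le b$ and $\|\sum\EE X_i\|\le\mu$. Then $\PP(\|\sum X_i\|\ge s)\le N(e\mu/s)^{s/b}$ for all $s\ge e\mu$.
\end{lemma}

\subsection{Random permutations}

The following lemma is proved by switching along alternating cycles, a standard method for random perfect matchings in expanders (compare \cite{GJ}).

\begin{lemma}\label{perm}
For every $\beta>0$ there are $C,\eps_0>0$ such that the following holds for $\eps\le\eps_0$. Let $W$ be a nonnegative $N\times N$ matrix with positive permanent, all entries at most $\eps$, all row and column sums $1\pm\eps$, and $\|W-\Pi\|\le N^{-\beta}$. Choose a permutation $\pi$ with probability proportional to $w(\pi)=\prod_xW_{x,\pi(x)}$. Then $\PP(\pi(x)=y)=(1\pm C\eps)W_{xy}$ for all $x,y$.
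\end{lemma}

\begin{proof}
Let $\ell=2\lceil2/\beta\rceil$. For a permutation $\pi$, define $A=A_\pi$ by $A_{uv}=W_{u,\pi(v)}$, and put $E=A-\Pi$. For $\ell/2\le j\le\ell$ we expand
\[ A^j=E^j+\sum_{i=0}^{j-1}E^i\,\Pi A^{j-1-i}. \]
The entries of $E^j$ are at most $N^{-2}=O(\eps/N)$ in absolute value. The rows of $E$ have sum $O(\eps)$ and $\ell_1$-norm at most $3$. Hence the terms with $i\ge1$ have entries $O(\eps/N)$, and every entry of $A^j$ is $(1+O(\eps))/N$.

Regard $A$ as a weighted digraph, and consider walks of length $j\in\{\ell-1,\ell\}$ from $u$ to $v$ that are not paths or cycles. Such a walk contains a closed subwalk of length $t$ with $1\le t<j$. Their total weight is therefore $O(\max_t\max_z(A^t)_{zz}(A^{j-t})_{uv})$. This is $O(\eps/N)$, as both factors are $O(\eps)$ and one is $O(1/N)$. So the paths (or cycles, if $u=v$) have total weight $(1+O(\eps))/N$.

Now consider pairs $(\pi,\pi')$ such that $\pi(x)=y$ and $\pi^{-1}\pi'$ is an $\ell$-cycle whose support $I$ contains $x$. Give such a pair the weight
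\[ w(\pi)\prod_{u\in I}W_{u,\pi'(u)}=w(\pi')\prod_{u\in I}W_{u,\pi(u)}. \]
For fixed $\pi$ we are summing over cycles through $x$ in $A_\pi$, which gives $(1+O(\eps))w(\pi)/N$. For fixed $\pi'$ with $\pi'(x)\ne y$ we are summing over paths of length $\ell-1$ from $\pi'^{-1}(y)$ to $x$ in $A_{\pi'}$, which gives $(1+O(\eps))W_{xy}w(\pi')/N$. Thus $\PP(\pi(x)=y)=(1+O(\eps))W_{xy}\PP(\pi(x)\ne y)$, and the lemma follows.
\end{proof}

\section{Process}\label{sec:process}

In this section we define the random version of Baranyai's construction, and compare it with a model in which the factors are independent.

\subsection{Placements}

\begin{defn}
There are $N$ \emph{colours}. Each colour has $m$ \emph{boxes}, and each box has $k$ \emph{slots}. A \emph{placement} of $U\subseteq[n]$ puts, for each colour, the vertices of $U$ into distinct slots of that colour. Unoccupied slots are \emph{free}, and $d=n-|U|$ denotes their number in each colour. The \emph{content} of a box, or of any of its slots, is the set of vertices in the box. The placement is \emph{balanced} if every $S\subseteq U$ with $|S|\le k$ is the content of exactly $\binom d{k-|S|}$ boxes.
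\end{defn}

The empty placement is balanced, and a balanced placement of $[n]$ is a 1-factorisation of $K_n^k$, with one factor for each colour.

For $S\subseteq U$ with $|S|<k$ let $\mu_S=\binom{d-1}{k-1-|S|}$, so that $\sum_S\mu_S=N$. Given a placement, we define an $N\times N$ matrix $P$ with a row for each colour and $\mu_S$ columns labelled $S$ for each $S$. The entry in row $c$ and a column labelled $S$ is
\[ \frac{\text{number of free slots of colour $c$ with content $S$}}{d\mu_S}. \]
We put $Q=PP^T$. If $d>k$ then the rows of $P$ sum to $1$ and its entries are at most $k/d$. A balanced placement has exactly $d\mu_S$ free slots with content $S$. In that case $P$ is doubly stochastic, and $\|Q-\Pi\|=\|P-\Pi\|^2$.

A \emph{step} from a balanced placement takes a new vertex $v$ and a bijection $\pi$ from rows to columns with all $P_{c,\pi(c)}>0$. For each colour $c$ it puts $v$ into a free slot of that colour whose content is the label of $\pi(c)$. By Pascal's identity the result is balanced. A step is always possible when $d\ge1$, by Birkhoff's theorem, so every balanced placement extends to a 1-factorisation. Likewise, removing a vertex from a balanced placement gives a balanced placement, from which the original is obtained by one step.

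\begin{lemma}\label{stable}
A step with $d\ge L/2$ changes $Q$ by $O(1/d)$ in norm.
\end{lemma}

\begin{proof}
Choose a uniform free slot of colour $c$, and then a uniform free slot, of any colour, with the same content. Row $c$ of $Q$ is the distribution of the colour of the second slot. A step affects at most $k$ free slots of colour $c$. For each $S\subseteq U$ it shrinks the set of free slots with content $S$ by a proportion $(k-|S|)/d$. So each row of $Q$ changes by $O(1/d)$ in $\ell_1$-norm. This suffices, as $Q$ is symmetric.
\end{proof}

In a \emph{random step} we choose $\pi$ with probability proportional to $\prod_cP_{c,\pi(c)}$, and then choose each slot uniformly among those allowed.

\begin{lemma}\label{step}
Consider a random step from a balanced placement with $d\ge L/2$ and $\|Q-\Pi\|\le2\lambda$. Any given free slot is chosen with probability $(1+O(1/d))/d$. Any $t\le\sqrt d$ given slots are all chosen with probability at most $\big((1+O(t/d))/d\big)^t$.
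\end{lemma}

\begin{proof}
Condition on fewer than $t$ values of $\pi$. We apply Lemma \ref{perm} to the remaining submatrix, with $\eps=kt/d$. Its distance in norm from the uniform matrix of the same size is at most $\sqrt{2\lambda}+t/N$, so we can take $\beta$ to depend only on $k$ and $\eta$. Summing over the $\mu_S$ columns labelled $S$, we see that a given free slot with content $S$ in a further colour is chosen with conditional probability at most $(1+O(t/d))/d$. If there is no conditioning then we also obtain the matching lower bound.
\end{proof}

\begin{alg}\label{alg}
Start from the empty placement at time $0$. At time $i$ we have a balanced placement of $[i]$. If $\|Q-\Pi\|>\lambda$ we \emph{abort}. Otherwise, we stop if $i=n-L$, and insert the vertex $i+1$ by a random step if $i<n-L$.
\end{alg}

\subsection{Comparison}

In the \emph{independent model}, each colour receives an independent uniformly random bijection from $[n]$ to its slots, and the placement at time $i$ is the restriction to $[i]$. We write $\PP_0$ and $\EE_0$ for probability and expectation in this model. Let $\mc A_i$ be the event that Algorithm \ref{alg} reaches time $i$.

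\begin{lemma}\label{compare}
Let $i\le n-L$, let $T$ be a set of slots, and let $X\ge0$ be determined by which vertices occupy which slots of $T$ at time $i$.
\begin{enumerate}
\item If $|T|\le L^{1/3}$ then $\EE[X1_{\mc A_i}]\le2\,\EE_0X$.
\item If $T$ consists of all slots of $k$ colours then $\EE[X1_{\mc A_i}]\le n^{O(1)}\EE_0X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is the indicator of one particular way of occupying $T$, and we compare conditional probabilities step by step. For (ii), each step must choose $k$ specified slots, so the ratio is at most $1+O(1/d)$ by Lemma \ref{step}. The product of these ratios is $n^{O(1)}$.

For (i), write $t=|T|$. At a given step we must choose some $r$ specified slots, and avoid some $a\le t$ free slots in the other colours. In the independent model this has probability at least $d^{-r}(1-a/d)$. If $r\ge1$, the ratio is at most $\exp(O(rt/L))$ by Lemma \ref{step}. If $r=0$, then Lemma \ref{step} and Bonferroni's inequality bound the probability in the algorithm by $1-a/d+O(t^2/d^2)$. The values of $r$ sum to at most $t$, so the overall ratio is at most $\exp(O(t^2/L))\le2$.
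\end{proof}

\subsection{Spectral gap}

\begin{lemma}\label{gap}
Algorithm \ref{alg} aborts with probability $o(1)$.
\end{lemma}

\begin{proof}
Fix $i\le n-L$, and first consider the independent model at time $i$. The rows $p_c$ of $P$ are independent. To sample from $p_c$, take a uniform $u\in[n]\sm[i]$, let $e_u$ be the final content of its box of colour $c$, and choose a uniform column labelled $e_u\cap[i]$. As $e_u\sm\{u\}$ is a uniform $(k-1)$-subset of $[n]\sm\{u\}$, the vector $\EE_0p_c$ is uniform.

It follows that $M=\sum_c\EE_0\,p_c^Tp_c$ is the transition matrix from one such sample to a second sample $u'$ from the same row. With probability $1-O(1/d)$ we have $u'\notin e_u$. Given this and $e_u$, the set $e_{u'}\sm\{u'\}$ is within $O(1/n)$ of uniform in total variation. So each row of the symmetric matrix $M-\Pi$ has $\ell_1$-norm $O(1/d)$, and $\|M-\Pi\|=O(1/d)$.

The matrix $(P-\Pi)^T(P-\Pi)$ has mean $M-\Pi$, and is a sum of $N$ independent positive semidefinite matrices of norm at most $k/d$. By Lemma \ref{tropp} with $s=d^{-1/2}$, we have $\|P-\Pi\|\le L^{-1/4}$ except with probability $\exp(-\sqrt L)$. When this inequality holds,
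\[ Y:=\operatorname{tr}Q^h\le(1+L^{-1/4})^{2h}+NL^{-h/2}=1+O(L^{-1/4}), \]
and in any case $Y\le N^h$. Hence $\EE_0Y^t\le2$ for $t=\lfloor L^{1/5}\rfloor$.

Now $Y^t$ is a nonnegative combination of indicators, each specifying the contents of at most $2ht$ boxes. Lemma \ref{compare}(i) therefore gives $\EE[Y^t1_{\mc A_i}]\le4$. In a balanced placement we have $Y\ge1+\|Q-\Pi\|^h$. So the algorithm aborts at time $i$ with probability at most $4(1+L^{-1/10})^{-t}=o(1/n)$.
\end{proof}

\section{Hamiltonicity}\label{sec:ham}

In this section we prove Theorem \ref{robust}. We regard $B$ as the graph on vertices and boxes given by $k$ colours of the independent model. Our parameters are
\[ \Lambda=n^{1/100},\quad D=\tfrac1{100}\log_kn,\quad \gamma=\frac1{300\log_2k},\quad R=n^{\gamma/10},\quad u=n^{0.8},\quad \nu=(k-2)m. \]

\subsection{Planting}

\begin{defn}
A \emph{frame} is an oriented 2-factor of the complete bipartite graph between vertices and boxes, together with a choice of slot for each of its edges. We require that no slot is used twice, and that the two boxes adjacent to any vertex have different colours. A frame is \emph{typical} if it has at most $R$ cycles and, for all colours $c\ne c'$, any $u$ consecutive boxes on a cycle include $(1\pm n^{-0.1})u/(k(k-1))$ consecutive pairs coloured $(c,c')$.
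\end{defn}

\begin{lemma}\label{plant}
Suppose that an event $\mc E$ has probability at most $2^{2-R}$ conditional on $B$ containing any given typical frame. Then $\PP(\mc E)\le n^{O(1)}2^{-R}$.
\end{lemma}

\begin{proof}
An ordered pair of disjoint perfect matchings of $B$ determines a frame. So by two applications of Lemma \ref{schrijver}, $B$ always contains at least $\Phi^n$ frames, where $\Phi=(k-1)^2((k-2)/k)^{k-2}$. Therefore
\begin{equation}\label{eq:plant}
\Phi^n\,\PP(\mc E)\le\sum_{F}\PP(F\subseteq B)\,\PP(\mc E\mid F\subseteq B),
\end{equation}
where the sum is over all frames.

A frame induces a permutation $\rho$ of the boxes that is \emph{proper}, meaning that consecutive boxes have different colours. Each proper $\rho$ arises from $n!\,(k(k-1))^n$ frames, each of which is present with probability $(\nu!/n!)^k$. By Stirling's formula, for any set $\mc R$ of proper permutations, the expected number of frames in $B$ with $\rho\in\mc R$ is
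\[ O(n)\,\Phi^n\Big(\frac k{k-1}\Big)^n\frac{|\mc R|}{n!}. \]

To estimate $|\mc R|/n!$, take a uniform permutation of $n$ points, and colour the points independently and uniformly. We should condition on each colour being used $m$ times, but this changes upper bounds only by a factor $n^{O(1)}$. Let $z$ be the number of cycles, and cut each cycle into a path. Given the permutation, the colouring is proper on these paths with probability $((k-1)/k)^{n-z}\le2^z((k-1)/k)^n$.

Recall that $\EE2^z=n+1$ and $\EE4^z=\binom{n+3}3$. Thus all proper permutations together contribute $n^{O(1)}\Phi^n$ to the expected number of frames, and those with $z>R$ contribute at most $n^{O(1)}2^{-R}\Phi^n$. Conditional on being proper on the paths, the colours follow simple random walks on $K_k$. These mix geometrically, so by Azuma's inequality the second condition for typicality fails with probability at most $\exp(-\sqrt n)$. Substituting these bounds in \eqref{eq:plant} proves the lemma.
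\end{proof}

For the rest of the section we condition on $B$ containing a fixed typical frame. The other edges of $B$ are called \emph{chords}. Each node has $k-2$ \emph{half-edges}: the unused slots of a box, or the unused colours of a vertex. In each colour the chords form an independent uniform bijection between $\nu$ vertex half-edges and $\nu$ box half-edges. We will reveal the chords gradually, at most $n^{0.6}$ in all.

\subsection{Cleaning}

Two nodes are \emph{close} if their distance in the frame is at most $\Lambda$. We partition the frame into \emph{blocks}. A cycle with fewer than $\Lambda$ nodes is a single block, and every other cycle is divided into paths of between $\Lambda$ and $2\Lambda$ nodes. We consider sets $H$ that are unions of blocks and meet every cycle of the frame. Deleting such a set from the frame leaves paths that each have at least $\Lambda$ nodes.

\begin{defn}
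An \emph{excursion} from $H$ is a non-backtracking walk $v_0\dots v_j$ with $1\le j\le D$, such that $v_0\in H$, $v_1\notin H$, no internal node is in $H$, and the last edge is a chord. We call $v_j$ its \emph{landing}. We say that $H$ is \emph{clean} if no landing is close to $H$, and the landings of distinct excursions are never close or equal.
\end{defn}

\begin{lemma}\label{clean}
With probability at least $1-2^{-R}$ we can find a clean set $H$ with $|H|\le n^{0.02}$, while revealing only the chords that have an end within distance $D-1$ of $H$ in $B$.
\end{lemma}

\begin{proof}
Follow two excursions, possibly equal, one after the other. We say that they \emph{collide} if some chord, when first traversed, arrives close to $H$ or to a previously visited node. Between chords an excursion moves at most $D$ steps along the frame in a fixed direction. So if there is no collision then, by induction along the walks, the first is a path, and the second shares a possibly empty initial segment with it and afterwards visits only new nodes. It follows that $H$ is clean if no two excursions collide.

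Start with $H$ consisting of one block from each cycle. While there is a colliding pair, choose one and add to $H$ all blocks that it meets. During the first $R$ rounds we have $|H|=O(RD\Lambda)\le n^{0.02}$.

We can specify a walk in advance by its initial node and the colours or slots that it follows. In each round there are at most $(|H|k^{D+1})^2\le n^{0.07}$ specifications for a pair of excursions. Condition on the chords of the pairs used in earlier rounds. These lie inside $H$, so no excursion uses them. A specified pair therefore collides with probability $O(D|H|\Lambda/n)\le n^{-0.9}$. A union bound over sequences of specifications shows that $R$ rounds occur with probability at most $2^{-R}$.
\end{proof}

\subsection{Connections}

We fix a family of \emph{sectors}. These are paths in the frame, each with $u$ boxes, at mutual frame distance at least $n^{0.7}$, which cover all but $O(n^{0.9})$ boxes. Put $\Delta=2(k-2)$ and $\ell=2\lfloor\frac12\log_\Delta n\rfloor$.

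\begin{defn}
A \emph{port} is a frame edge $bv$ in a sector, together with an unrevealed half-edge at the box $b$ and an unrevealed half-edge at the vertex $v$. Its \emph{direction} records whether $v$ follows or precedes $b$.

Let $x$ be a vertex half-edge, let $y$ be a box half-edge, and let $\mc S$ be a set of sectors containing neither of their nodes. A \emph{connection} from $x$ to $y$ is a sequence of $\ell$ ports, in distinct sectors of $\mc S$, such that chords join $x$ to the box half-edge of the first port, the vertex half-edge of each port to the box half-edge of the next, and the vertex half-edge of the last port to $y$. Its \emph{type} is its sequence of sectors and directions.
\end{defn}

To \emph{use} a connection in a subgraph of $B$, we add its $\ell+1$ chords and delete its $\ell$ frame edges. This raises the degrees at $x$ and $y$ by one and preserves all other degrees.

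\begin{lemma}\label{connect}
Suppose that at most $n^{0.6}$ chords have been revealed, none at $x$ or $y$, and that $\mc S$ omits at most $n^{0.1}$ sectors. Let $\mc G$ contain a proportion at least $1/(4\ell)$ of all possible types. Then with probability at least $\ell^{-4}$ there is a connection from $x$ to $y$ with type in $\mc G$. We can decide this by revealing $O(\sqrt n)$ chords, each starting from $x$, from $y$, or from a sector of $\mc S$.
\end{lemma}

\begin{proof}
After each chord there are at most $\Delta$ choices for the next port. So we find all connections by exploring to depth $\ell/2$ from both $x$ and $y$. This proves the last statement.

Let $Z$ count the connections with type in $\mc G$. By typicality, for any colours $c\ne c'$, each sector has
\[ (1+O(n^{-0.1}))\,\frac{u(k-2)^2}{k(k-1)} \]
ports of a given direction whose box and vertex half-edges have colours $c$ and $c'$ respectively. There are $(1+o(1))(k-1)^\ell/k$ walks of length $\ell$ in $K_k$ from the colour of $x$ to that of $y$. The number of types is $(1+o(1))(2n/u)^\ell$. Hence at least $(1-o(1))(\Delta\nu)^\ell/(4k\ell)$ sequences of ports have type in $\mc G$ and compatible colours. Each is a connection with probability at least $\nu^{-\ell-1}$, so $\EE Z=\Omega(1/\ell)$.

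Now condition on one connection being present. A different connection must use some other chord. The last such chord arrives at a box that is adjacent in the frame to a vertex of the first connection. Starting from $x$, there are at most $\Delta^\ell\le n$ sequences of choices of ports. For each, the probability that some new chord arrives at one of these $O(\ell)$ boxes is $O(\ell^2/n)$. Thus $\EE Z^2=O(\ell^2)\,\EE Z$, and $\PP(Z>0)\ge(\EE Z)^2/\EE Z^2=\Omega(\ell^{-3})$.
\end{proof}

\subsection{Merging}

\begin{proof}[Proof of Theorem \ref{robust}]
We will apply Lemma \ref{plant} to the event that the conclusion fails, which proves the theorem with $\delta=\gamma/20$. Take $H$ from Lemma \ref{clean}. We may assume that $H$ is coverable, and we fix a cover. Let $W$ be the set of nodes that are close to a node within distance $D$ of $H$, so that $|W|\le n^{0.05}$.

We will repeatedly modify a spanning subgraph $F$ of $B$ using Lemma \ref{connect}. At each application, $\mc S$ consists of the sectors at frame distance at least $n^{0.7}$ from $W$, from the nodes of $x$ and $y$, and from all frame edges deleted so far. We perform at most $2n^{0.03}$ tasks, with at most $R^2$ attempts at each. So we reveal at most $n^{0.6}$ chords and delete at most $n^{0.04}$ frame edges, and the hypotheses of Lemma \ref{connect} hold throughout.

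Each newly revealed chord arrives in $W$ with probability $O(n^{-0.95})$. So except with probability $2^{-R}$, at most $R$ of them do so, and we assume this from now on. Provided that $R^2$ attempts are available for each task, the probability that some task fails is at most $n(1-\ell^{-4})^{R^2}\le2^{-R}$.

\medskip\noindent\emph{Step 1: a 2-factor without short cycles.}
Let $F$ consist of the cover and all frame edges with no end in $H$. As $H$ is clean, each node outside $H$ has at most one neighbour in $H$. Wherever a chord of the cover ends outside $H$, delete one of the two frame edges at that end. Now all degrees are $2$, except at a set of at most $k|H|$ \emph{loose} nodes of degree $1$. By counting edges, there are equally many loose vertices and loose boxes, and we pair them up.

Each loose node is the end of a walk of length $1$ or $2$ from $H$. We can move a loose node by adding a chord at it and deleting either frame edge at the other end of that chord. This extends the walk by two edges. Consider making such moves until the walk has length $D$ or $D+1$, and call its possible ends the \emph{exits} of the loose node. As $H$ is clean, each loose node has at least $2^{D/2-1}\ge n^\gamma$ distinct exits, and the moves for different loose nodes do not interfere.

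We claim that Lemma \ref{clean} revealed no chord at an exit $z$. Indeed, $z$ is adjacent in the frame to the landing of an excursion of length at least $D-1$. If $z$ were within distance $D-1$ of $H$, or were joined by a chord to such a node, we would obtain a different excursion landing close to this one.

For each pair of loose nodes, our task is to find a connection of any type between their exits. As $n^\gamma\gg R^2+R$, we can make $R^2$ attempts with unrevealed half-edges. Upon success we make the moves leading to these two exits and use the connection. When all pairs have been treated, $F$ is a 2-factor.

The frame edges of $F$ with no end in $H$ form at most $n^{0.03}$ paths, which we call \emph{arcs}. By cleanliness and the choice of $\mc S$, every arc has at least $\Lambda/2$ nodes. If one of its ends was created by a connection, then it has at least $n^{0.7}/2$ nodes. Otherwise, its first $\Lambda/3$ nodes lie in $W$, and only $O(D)$ of them are exits or meet chords revealed in Lemma \ref{clean}. No cycle of $F$ lies within $H$, so every cycle contains an arc.

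\medskip\noindent\emph{Step 2: reducing the number of cycles.}
While $F$ has more than one cycle, let $C$ be a shortest one. Our task is to merge $C$ with at least one other cycle. For each attempt we choose a frame edge $e$ of $C$ that has unrevealed half-edges $x$ and $y$ at its two ends. If we find a suitable connection from $x$ to $y$, then we delete $e$ and use the connection.

Such an edge $e$ is available for $R^2$ attempts. This is clear if $C$ contains an arc with at least $n^{0.7}/2$ nodes, which holds for every cycle produced by an earlier merge. Otherwise $C$ is unchanged since Step 1, and we use the first $\Lambda/3$ nodes of one of its arcs, noting that $\Lambda\gg D+R+R^2$.

Let $\mc G$ be the set of types for which this operation merges all the cycles that it touches into one, and touches a cycle other than $C$. It remains to show that $\mc G$ has proportion at least $1/(4\ell)$. Each sector of $\mc S$ lies within one cycle of $F$, and $C$ contains at most half of the boxes. So at least half of all $\ell$-sets of sectors of $\mc S$ are not contained in $C$.

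Fix such an $\ell$-set. Deleting $e$ and one edge from each of these sectors creates $2(\ell+1)$ ends. Let $M_0$ be the pairing of these ends by the deleted edges, and let $M_1$ be their pairing by the remaining paths. These do not depend on which edges are chosen within the sectors. The $2^\ell\ell!$ types on this set of sectors correspond bijectively to the pairings $M_2$ for which $M_0\cup M_2$ is a single cycle. The touched cycles merge into one exactly when $M_1\cup M_2$ is also a single cycle.

Generate a uniform such $M_2$ one pair at a time. When $j+1\ge2$ pairs remain to be chosen, a given end has $2j$ permitted partners, at most one of which closes a cycle with $M_1$. So the required probability is at least $\prod_{j=1}^\ell(1-1/(2j))\ge1/(2\ell)$.

After at most $n^{0.03}$ merges, $F$ is a Hamilton cycle. The total failure probability is at most $3\cdot2^{-R}$, as required for Lemma \ref{plant}.
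\end{proof}

\section{Covering}\label{sec:cover}

This section is deterministic. Its purpose is to prove the following lemma.

\begin{lemma}\label{cover}
Let $B$ be the incidence graph of $k$ edge-disjoint 1-factors of $K_n^k$, and let $H$ be a minimal set of nodes that is not coverable. Suppose that $B[H]$ has $v$ nodes and $e$ edges. Then $e\ge6v/5$ and $e-v\ge k(k-1)$.
\end{lemma}

We give each edge of $B$ the colour of its box. We will use two facts: the boxes of each colour partition the vertices, and no two boxes have the same neighbourhood.

\subsection{Reductions}

By minimality $B[H]$ is connected. It has no node $x$ of degree at most $1$, since a cover of $H\sm\{x\}$ could be extended using edges from $x$ that leave $H$.

Nor does it have two adjacent nodes $x,y$ of degree $2$. Otherwise, take a cover of $H\sm\{x,y\}$. Each of $x,y$ has one edge to $H\sm\{x,y\}$, and at least one edge leaving $H$. If the cover uses both of the former edges, add an edge leaving $H$ at each of $x,y$. If not, add $xy$, and add an edge leaving $H$ wherever the degree is still $1$. In either case we have covered $H$.

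So if $v_2$ nodes have degree $2$, then $2v_2\le e$ and $2e\ge3v-v_2$. This gives $e\ge6v/5$. It remains to bound the excess.

\subsection{Rotations}

Here we suppose that $k\ge4$. Form $H^+$ from $B[H]$ by attaching a new leaf for each edge of $B$ that leaves $H$. Consider subgraphs $F$ of $H^+$ in which all nodes of $H$ have degree $2$, except that at most one node of $H$ on each side of the bipartition may be \emph{exceptional}, with degree $1$. Such subgraphs exist, as $B$ has a 2-factor. Choose $F$ to minimise
\[ 3\,(\text{number of cycles})+(\text{number of exceptional nodes}). \]
There is an exceptional node $x$: otherwise $F$ has a cycle, as $H$ is not coverable, and deleting an edge of this cycle is an improvement. We call $x$ the \emph{current end}, and its component the \emph{current path}.

Let $xy$ be an edge not in $F$. By minimality, $y$ is not a leaf, is not on a cycle, and is not an end of another path. A \emph{rotation} adds $xy$ and deletes an edge $yz$. If $y$ is on the current path then $yz$ must be the edge pointing towards $x$. If $y$ is on another path then $yz$ can be either edge at $y$. By minimality $z$ is not a leaf. So we obtain another minimiser, with current end $z$.

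Let $S$ be the set of all current ends obtainable by rotations, and let $s=|S|$. The nodes of $S$ are on the same side of the bipartition, and none lies on a cycle of $F$. The edges of $F$ with no end in $S$ never change, and we call them \emph{fixed}. Each neighbour of $S$ in $H^+$ thus has a constant number of edges of $F$ to $S$. This number is $1$ or $2$, as it is positive at some point.

We call a neighbour $y$ of $S$ \emph{plain} if this number is $2$. Otherwise, follow the fixed edges from $y$ as far as possible. If we reach another neighbour of $S$, we call the path traversed a \emph{bar}. If not, we call $y$ an \emph{anchor}. The \emph{inner} elements are the plain nodes and the bars. Suppose there are $r$ inner elements and $a$ anchors. Counting edges of $F$ at $S$ gives $2s-1=2r+a$, so $a$ is odd and $s\ge r+1$. The current path contains exactly one anchor, and any other path meeting $S$ contains two.

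Since no rotation deletes a fixed edge, we have the following property.
\begin{quote}
$(*)$ If the current end $x$ is adjacent to an anchor or to an end of a bar, then that node is on the current path, and its edge of $F$ to $S$ points towards $x$.
\end{quote}
In particular, each node of $S$ is adjacent to at most one anchor, and to at most one end of each bar. So it is adjacent to at least $k-1$ inner elements. We say that it \emph{misses} the elements to which it is not adjacent.

The subgraph formed by the bars and all edges at $S$ has excess
\[ (k-1)s-r-a=(k-3)s+r+1\ge(k-2)(r+1), \]
and deleting leaves does not change this. If $r\ge k+1$ then the excess is at least $k^2-4\ge k(k-1)$, as required. We now suppose that $r\in\{k-1,k\}$ and derive a contradiction.

\medskip\noindent\emph{Case 1: $a\ge3$.}
Then $s\ge r+2$, and some nodes of $S$ are not on the current path. Rotations within the current path preserve its set of nodes. So at some point the current end $x$ is adjacent to a node on another path. The two resulting rotations give ends $z$ and $z'$, and the current paths for $x,z,z'$ are pairwise disjoint. By $(*)$, each bar is missed by at least two of $x,z,z'$. Also, each plain node is missed by at least $s-k$ nodes of $S$.

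If $r=k-1$ then no inner element is missed, which is impossible as $s>k$. So $r=k$, and each node of $S$ misses at most one inner element. There is then at most one bar. Every inner element is missed at least twice, so $s\ge2k$. But now two plain nodes account for at least $2(s-k)\ge s$ misses, and a third inner element gives a contradiction.

\medskip\noindent\emph{Case 2: $a=1$.}
Then $s\in\{k,k+1\}$. Contracting the bars, and ignoring anything beyond the anchor $y_0$, we write the current path as
\[ y_0\,x_1\,y_1\,x_2\cdots y_{s-1}\,x_s,\qquad S=\{x_1,\dots,x_s\}. \]
Each node of $S$ misses exactly $s-k$ of the $y_i$. For $i\le s-2$, the rotation at $y_i$ is available unless $x_s$ misses $y_i$, and it reverses the segment from $x_{i+1}$ to $x_s$.

If there were no bar then $S$ and its neighbours would form a component of $B$ with $s$ nodes on each side. Then $k$ would divide $s$, so $s=k$, and two boxes would have the same neighbourhood. So there is a bar. If possible we choose a bar $\sigma$ adjacent to all of $S$. If there is none, then by counting edges $s=k+1$ and each $y_i$ is missed by exactly one node of $S$, and we let $\sigma$ be any bar.

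Define $j$ by $\sigma=y_j$. A node of $S$ is \emph{misplaced} if it is adjacent to the end of $\sigma$ that is further from it along the current path. The nodes $x_j$ and $x_{j+1}$ are not misplaced, and by $(*)$ neither is the current end. A rotation at $y_i$ with $i\ge j$ preserves $j$ and the status of every node. A rotation at $y_i$ with $i<j$ replaces $j$ by $s-j+i$, and changes the status of exactly those of $x_1,\dots,x_i$ that are adjacent to $\sigma$. Consequently, $x_{i+1}$ can be misplaced only if $x_s$ misses $y_i$. So at most one node is misplaced, and none is if $x_s$ misses $y_{j-1}$ or $y_j$.

\smallskip\noindent\emph{(a) Suppose $s=k$.}
No node is ever misplaced and all rotations are available. If $j\ge2$ then rotating at $y_1$ would misplace $x_1$. So $j=1$ always. But then rotating at $y_0$ gives $j=s-1>1$, a contradiction.

\smallskip\noindent\emph{(b) Suppose $s=k+1$ and $\sigma$ is adjacent to all of $S$.}
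A rotation with $i<j$ changes the status of $i$ nodes. So it has $i\le2$, and $i\le1$ if no node is misplaced. If $j\ge4$ then $x_s$ must miss $y_{j-1}$, so no node is misplaced, and the rotation at $y_2$ gives a contradiction. Thus $j\le3$ always.

Rotating at $y_{j-1}$ would give $j=s-1\ge4$. So the current end always misses $y_{j-1}$, and no node is ever misplaced. This excludes $j=3$, by rotating at $y_1$, and then excludes $j=2$, by rotating at $y_0$. Hence $j=1$ always and the rotation at $y_0$ is never available. But then $x_1$ never becomes the current end, a contradiction.

\smallskip\noindent\emph{(c) Suppose $s=k+1$ and each $y_i$ is missed by exactly one node.}
Let $z$ be the node that misses $\sigma$. First consider $j\le s-2$. We cannot have both $j=s-2$ and $x_s=z$, as then no node is misplaced, and rotating at $y_2$ misplaces two. So some rotation with $i\ge j$ is available. It gives a second current end, with the same path up to $\sigma$. These two ends miss different elements. It follows that no node before $\sigma$ is misplaced, and that one of the two ends can rotate at $y_{j-1}$, giving $j=s-1$.

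Now consider $j=s-1$, so that $z\in\{x_1,\dots,x_{s-2}\}$. A rotation with $i\le s-3$ returns us to $j\le s-2$. By the previous paragraph:
\begin{quote}
$(**)$ If $i\le s-3$ and the rotation at $y_i$ is available, then all of $x_1,\dots,x_i$ other than $z$ are misplaced.
\end{quote}
If $x_s$ misses $y_{s-2}$ then no node is misplaced, contradicting $(**)$ for $i=2$. So we can rotate at $y_{s-2}$. This preserves $j$ and changes the status of $s-3$ nodes. Hence $s=5$, and exactly one of the two nodes of $\{x_1,x_2,x_3\}\sm\{z\}$ is misplaced. By making this rotation if necessary, we may assume that it is the later one.

One of the rotations at $y_1$ and $y_2$ is available, so $(**)$ forces $z=x_1$. Thus $x_3$ is misplaced, $x_5$ misses $y_2$, and we can rotate at $y_0$. The new current end $z$ misses $\sigma$, yet the former $x_3$ is still misplaced. This contradiction proves Lemma \ref{cover} for $k\ge4$.

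\subsection{The cubic case}

Now suppose that $k=3$ and that $B[H]$ has excess at most $5$. Then it has at most $10$ nodes of degree $3$, and so at most $15$ nodes of degree $2$. We will cover $H$, which is a contradiction.

First suppose that at most two edges of $B$ leave some nonempty $X\subseteq H$. Counting edges modulo $3$ shows that $X$ has equally many vertices and boxes, and that either no edge leaves $X$ or one leaves from each side. Some colour appears on no leaving edge, so the number of vertices in $X$ is divisible by $3$. If $|X|=6$ then two boxes have the same neighbourhood. By the bound on the excess, the only other possibility is that $|X|=12$ and two edges leave $X$. Then $X$ has excess $5$, and so $H=X$, since $B[H]$ is connected with minimum degree at least $2$.

The two leaving edges start at a vertex $x$ and a box $b$. They have the same colour, by counting the edges of each colour modulo $3$. So adding the edge $xb$ to $B[H]$ gives a simple cubic bipartite graph in which the boxes of each colour still partition the vertices. By the same argument as above, a cut of at most two edges in this graph would have six nodes on each side, and the side without $b$ would contain two boxes with the same neighbourhood in $B$. So the graph is 3-connected. By Lemma \ref{bgm}(ii) it has a Hamilton cycle through $xb$. Replacing $xb$ by the two leaving edges covers $H$.

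We may now suppose that at least three edges leave every nonempty subset of $H$. Let $B[H]$ have $p$ nodes of degree $2$ on one side and $q\le p$ on the other. Then $3\le p+q\le15$, and $p-q=3t$ for some integer $t$.

If $t=5$ then $B[H]$ is obtained from a connected cubic multigraph $G$ by subdividing every edge once. The edges of $G$ outside a spanning tree form a graph of maximum degree at most $2$, so they can be matched to distinct incident nodes of $G$. By Hall's theorem and augmenting paths, we can assign distinct incident edges to all nodes of $G$ so that every non-tree edge is assigned. Delete from $B[H]$ the edge corresponding to each assigned incidence, and add an edge leaving $H$ at each node whose degree is now $1$. This covers $H$.

Finally, suppose that $t\le4$. If $t=0$, let $G'$ be a cycle of length $2q\ge4$. Otherwise, obtain $G'$ from a 2-edge-connected cubic multigraph on $2t$ nodes by subdividing every edge once, and one edge a further $2q$ times. Then $G'$ is bipartite and 2-edge-connected, has $p+q+2t\le23$ nodes, and has $p$ and $q$ nodes of degree $2$ on its two sides. Join these by a matching to the nodes of degree $2$ in $B[H]$, so as to form a cubic bipartite graph with at most $48$ nodes.

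This graph is 3-edge-connected. Indeed, a cut that splits both $H$ and $G'$ has at least $1+2$ edges, and a cut with one side inside $H$ has at least three by assumption. A nonempty proper subset of $G'$ either contains a node of degree $2$, which contributes a matching edge to the cut, or is an independent set of nodes of degree $3$. In both cases at least three edges leave it. By Lemma \ref{bgm}(i) there is a Hamilton cycle, and its edges at $H$ give a cover. This completes the proof of Lemma \ref{cover}. \qed

\section{Conclusion}\label{sec:conclude}

We can now assemble the proof. Section \ref{sec:process} provides a balanced placement of all but $L$ vertices. By Section \ref{sec:ham}, in any completion of it a failure of Hamiltonicity has a local cause, and by Section \ref{sec:cover} this cause is a dense subgraph. The last step is to remove the few dense subgraphs that do occur.

Write $U=[n-L]$, and consider the placement at time $n-L$.

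\begin{defn}
A \emph{configuration} is a nonempty set $J$ of colours, boxes, slots and vertices of $U$, which contains the colour of each of its boxes, the box of each of its slots, and the occupant of each of its occupied slots. We put
\[ f(J)=(k-1)\,\#\text{colours}+\#\text{boxes}+\#\text{vertices}-\#\text{slots}. \]
We call $J$ \emph{rare} if it has no free slots, $f(J)\le0$ and $|J|\le11k^2$.
\end{defn}

Unions and nonempty intersections of configurations are configurations, and $f(J\cup J')=f(J)+f(J')-f(J\cap J')$, where $f(\emptyset)=0$.

\begin{lemma}\label{good}
There are $C_1,C_2$ depending only on $k$ with the following property. For any $C_3$, if $\eta$ is small enough in terms of $k$ and $C_3$, then Algorithm \ref{alg} has an outcome that does not abort and satisfies the following.
\begin{enumerate}
\item There are at most $C_1$ rare configurations.
\item If $C_2\le v\le n^{1/20}$, then for any set of at most $v+C_1$ elements, consisting of boxes from $k$ colours and vertices of $U$, fewer than $6v/5$ slots of these boxes are free or occupied by these vertices.
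\item Every configuration $J$ with $|J|\le C_3$ has $f(J)\ge0$.
\item Take any $k$ colours and any $X\subseteq U$ with $|X|\le C_1$. In every placement of $[n]$ that agrees with the outcome on $U\sm X$, the incidence graph of these colours is Hamiltonian or has a set of at most $n^{1/20}$ nodes that is not coverable.
\end{enumerate}
\end{lemma}

\begin{proof}
In the independent model, a given slot holds a given vertex with probability $1/n$ and is free with probability $L/n$. So the expected number of configurations isomorphic to a fixed $J$ with $g$ free slots is at most $C(J,k)\,n^{f(J)}L^g$, for some constant $C(J,k)$. By Lemma \ref{compare}(i), the expectation for the algorithm is at most twice this. By Markov's inequality, we can choose $C_1=C_1(k)$ so that (i) fails with probability at most $1/2$. If $\eta\le1/(2C_3)$ then (iii) fails with probability $o(1)$.

For (ii), expose the slots of the chosen boxes one at a time in the independent model. Each is free or holds one of the chosen vertices with conditional probability at most $n^{-0.9}$. So for given $v$ the expected number of violations is at most
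\[ N^k(2n)^{v+C_1}\,2^{k(v+C_1)}\,n^{-1.08v}\le n^{-0.05v}, \]
if $v\ge C_2$ and $C_2=C_2(k)$ is large. We transfer this bound by Lemma \ref{compare}(i) for $v\le\log n$, and by Lemma \ref{compare}(ii) for $v>\log n$. Thus (ii) fails with probability $o(1)$.

For (iv), fix $k$ colours, and call a placement of $[n]$ in these colours \emph{bad} if it violates the conclusion. By Theorem \ref{robust}, the proportion of bad placements is at most $\exp(-n^\delta)$. Each agrees on some $U\sm X$ with at most $n^{C_1+1}((L+C_1)!)^k\le\exp(n^{2\eta})$ placements of $[n]$. So if $\eta\le\delta/3$, then (iv) fails for these colours with probability at most $\exp(-n^\delta/2)$ in the independent model. By Lemma \ref{compare}(ii) and a union bound over the colours, (iv) fails with probability $o(1)$. The lemma now follows from Lemma \ref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{good} with $C_3=(k+2)C_2+11k^2(C_1+2)$. Let $J_1,\dots,J_t$ be the inclusion-minimal rare configurations, so that $t\le C_1$. Every configuration properly contained in some $J_i$ has $f\ge1$. Hence the $J_i$ are pairwise disjoint, as otherwise the union of two of them would contradict (iii).

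Each $J_i$ contains a slot, and so contains a vertex $x_i$. This vertex occupies at least two slots of $J_i$, as otherwise we could delete it, along with its slot if it has one, without increasing $f$. We \emph{mark} two of these slots.

Remove $X=\{x_1,\dots,x_t\}$ from the placement. Then perform $2t$ steps, each of which fills exactly one marked slot. To see that this is possible, note that $\|Q-\Pi\|\le\lambda+O(1/L)\le2\lambda$ throughout, by Lemma \ref{stable}. So by Lemma \ref{step}, a random step fills a given free marked slot, and no other marked slot, with probability at least $(1-o(1))/d-O(1/d^2)>0$. Finally, complete the placement to a 1-factorisation by arbitrary steps. We call the vertices of $U\sm X$ \emph{old}, and all others \emph{new}. The marked slots are now occupied by distinct new vertices.

Suppose that some $k$ colours have a non-Hamiltonian incidence graph $B$. By (iv), there is a minimal non-coverable set $H$ with $v\le n^{1/20}$ nodes. By Lemma \ref{cover}, the number $e$ of edges in $B[H]$ satisfies $e\ge6v/5$ and $e-v\ge k(k-1)$. Each of these edges corresponds to a slot, which at time $n-L$ was free, or was occupied by an old vertex of $H$ or a vertex of $X$. So $v<C_2$ by (ii).

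Let $J$ be the configuration at time $n-L$ consisting of these $k$ colours, the boxes and old vertices of $H$, these $e$ slots, and those $x_i$ that occupied one of them. Suppose that $H$ has $a$ new vertices and that $J$ contains $b$ of the $x_i$. Then
\[ f(J)=k(k-1)+(v-a+b)-e\le b-a. \]
Let $b'$ be the number of $i$ with $J_i\subseteq J$. For these $i$ both marked slots correspond to edges of $B[H]$, so $a\ge2b'$. For each of the other $b-b'$ indices with $x_i\in J$ we have $f(J\cap J_i)\ge1$, so adding $J_i$ to $J$ decreases $f$ by at least $1$. Adding all of them gives a configuration of size at most $C_3$ with
\[ f\le b'-a\le-a/2. \]
By (iii) we deduce that $a=0$.

Thus $H$ has no new vertices, so $J$ has no free slots and contains no $x_i$. By (iii) again, $f(J)=0$ and $e-v=k(k-1)$. As $e\ge6v/5$, we have $v\le5k(k-1)$ and $|J|=k+v+e\le11k^2$. So $J$ is rare. But then it contains some $J_i$, and so contains $x_i$. This contradiction proves the theorem.
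\end{proof}

\noindent\textbf{Remarks.}
Our argument does not apply to $k=2$, and Kotzig's conjecture itself remains open. For $k\ge3$ there is a choice of which two edges to use at each vertex, and we rely on this choice throughout. For $k=2$ there is none, and two random 1-factors form a Hamilton cycle only with probability of order $n^{-1/2}$.

We have made no attempt to estimate $n_0$. It would be interesting to know whether $K_n^k$ has a Hamilton--Berge 1-factorisation for all $k\ge3$ and all multiples $n$ of $k$. Our construction is also not explicit, and does not address the conjecture in \cite{MMP} on the algebraic factorisations of Chen and Lu.

\end{document}
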